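\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amscd, amsthm}

\newcommand{\hofiber}{\operatorname{hofiber}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Stable Range Theorem for Link Maps]{A Cell-by-Cell Proof of the Stable Range Theorem for Link Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Goodwillie and Munson showed that a generalized linking number describes, in a stable range, the difference between the space of link maps $P\amalg Q\to N$ and the space of all maps. We give a short proof of their theorem, with the same range, by induction over the cells of $P\times Q$. It rests on one dimension count and the Blakers--Massey theorem for squares.
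\end{abstract}

\maketitle

\tableofcontents

\parskip=4pt
\parindent=0cm

\section{Introduction}\label{S:intro}

Fix closed smooth manifolds $P$ and $Q$ and a smooth manifold $N$, of dimensions $p$, $q$ and $n$, and put $\cM=\Map(P,N)\times\Map(Q,N)$. A \emph{coincidence} of $(f,g)\in\cM$ is a point $(x,y)\in P\times Q$ with $f(x)=g(y)$. The pairs without coincidences are the \emph{link maps}, and they form an open set $\Link(P,Q;N)\subset\cM$.

Choose a link map $(f_1,g_1)$, and let $F$ be the homotopy fiber of $\Link(P,Q;N)\to\cM$ over it. Munson's generalized linking number \cite{M:Link}, in the form given by Klein and Williams \cite{KW1}, is a map
$$
\ell:F\to\Omega Q_+^{TN-(TP\oplus TQ)}\holim(P\xrightarrow{f_1}N\xleftarrow{g_1}Q).
$$
Its definition is recalled in Section~\ref{S:proof}. The homotopy groups of its target are bordism groups of the kind used by Hatcher and Quinn \cite{HQ}. Our purpose is to give a simpler proof of the following result.

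\begin{thm}[Goodwillie--Munson {\cite[Theorem 1.1]{GM}}]\label{T:main}
The adjoint of $\ell$ is a $(2(n-p-q)-1)$-connected map
$$
\Lambda:\Sigma F\to Q_+^{TN-(TP\oplus TQ)}\holim(P\to N\leftarrow Q).
$$
\end{thm}

There is nothing to prove unless $p+q<n$, which we assume from now on. The space $F$ is $(n-p-q-2)$-connected (Lemma~\ref{L:count} with $r=1$), so Theorem~\ref{T:main} and the Freudenthal theorem show that $\ell$ itself is $(2(n-p-q)-3)$-connected.

The proof in \cite{GM} treats the pairs with a single, nondegenerate coincidence as a submanifold of $\cM$. It discards the degenerate pairs by two multijet transversality arguments, builds a substitute for a tubular neighborhood in the function space, and then compares the resulting chain of six maps with $\Lambda$. We work with $\Lambda$ directly, and forbid coincidences on one cell of $P\times Q$ at a time. On a single cell the comparison is an equivalence, because the cell can be shrunk to a point. The error in adding a cell is controlled by the Blakers--Massey theorem and by the codimension of the set of pairs with two coincidences. Jets, rank conditions and normal bundles in function spaces do not arise.

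Remark: The ingredients have the following sources. That two coincidences are a condition of codimension $2(n-p-q)$ is a central observation of \cite{GM}; we prove the version we need in Section~\ref{S:count}. Showing by general position that a square of function spaces is nearly a pushout, and then applying the Blakers--Massey theorem, is a known method for disjunction problems \cite{GK,M:Intro}. The induction is modeled on the handle inductions of manifold calculus \cite{W,GW}. What we add is to apply these methods to the suspension of $F$, and over all subcomplexes of $P\times Q$, products or not. Klein and Williams obtained related estimates when $Q$ is a fixed submanifold \cite[Theorem B]{KW1}, and for $N=\R^n$ under an extra hypothesis on $Q$ \cite[Proposition 8.17]{KW3}. We know of no earlier proof of the full theorem other than the one in \cite{GM}.

\subsection{Conventions}\label{S:conventions}

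We work with compactly generated spaces and continuous maps. By smooth approximation, using smooth maps would not change the weak homotopy types of $\cM$ and $\Link(P,Q;N)$. A collar allows us to replace $N$ by its interior, so we take $\partial N$ to be empty.

As in \cite{GM}, a $k$-connected map is one whose homotopy fibers are all $(k-1)$-connected, and \emph{equivalence} means weak homotopy equivalence. The functor $Q$ is $\Omega^\infty\Sigma^\infty$, and $Q_+^\xi X$ is the infinite loop space of the Thom spectrum of a virtual bundle $\xi$ on $X$. The unreduced suspension $SX$ has points $[s,x]$ with $s\in I=[0,1]$, and is based at $s=0$. It serves as our model for $\Sigma X$. We use these standard facts.

\begin{enumerate}
\item[(A)] Suspension preserves homotopy pushouts and raises the connectivity of a map by one. Pulling back along a fibration does not lower the connectivity of a map.
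\item[(B)] (Blakers--Massey; see \cite[Section 2]{G}.) If $X_{12}$ is the homotopy pushout of $m$-connected maps $X_1\leftarrow X_0\to X_2$, with $m\geq1$, then $X_0\to\holim(X_1\to X_{12}\leftarrow X_2)$ is $(2m-1)$-connected.
\item[(C)] A map between diagrams of the shape $X_1\to X_{12}\leftarrow X_2$ that is $k$-connected at the ends and $(k+1)$-connected in the middle induces a $k$-connected map of homotopy limits. (Each of its homotopy fibers is fibered over a product of two $(k-1)$-connected spaces, with fiber the loop space of a $k$-connected space.)
\item[(D)] (Freudenthal.) If $X$ is $(k-2)$-connected, with $k\geq1$, then $SX\to QSX$ is $(2k-1)$-connected.
\end{enumerate}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

We first recall the definition of $\Lambda$ from \cite[Section 2]{GM} and \cite[Sections 3 and 9]{KW1}. Let $\Delta\subset N\times N$ be the diagonal. For $z=(x,y)\in P\times Q$, let
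$$
E_z=\hofiber_{(f_1(x),g_1(y))}(N\times N-\Delta\to N\times N)
$$
be the space of paths in $N\times N$ that begin off $\Delta$ and end at $(f_1(x),g_1(y))$. These spaces are the fibers of a fibration $E\to P\times Q$. Working fiberwise gives fibrations $S_\bullet E$ and $Q_\bullet S_\bullet E$ over $P\times Q$, with fibers $SE_z$ and $QSE_z$.

A point of $F$ is a path $\gamma=(f_t,g_t)$ in $\cM$ that begins at a link map and ends at $(f_1,g_1)$. Evaluating at $z$ gives a path $\gamma_z=(f_t(x),g_t(y))\in E_z$. Writing $\Gamma$ for spaces of sections, we have maps
\begin{equation}\label{E:Lambda}
\begin{CD}
SF @>{\Lambda}>> Q_+^{TN-(TP\oplus TQ)}\holim(P\to N\leftarrow Q)\\
@V{\alpha}VV @A{\simeq}A{\delta}A\\
\Gamma(P\times Q,S_\bullet E) @>{\beta}>> \Gamma(P\times Q,Q_\bullet S_\bullet E).
\end{CD}
\end{equation}
Here $\alpha$ is given by
\begin{equation}\label{E:alpha}
\alpha[s,\gamma](z)=[s,\gamma_z],
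\end{equation}
and $\beta$ is induced by the inclusions $SE_z\to QSE_z$. The equivalence $\delta$ is part of the definition of $\ell$ and does not involve spaces of link maps. It identifies $SE_z$ with the Thom space of $TN$ over the space of paths from $f_1(x)$ to $g_1(y)$, and then applies Poincar\'e duality on $P\times Q$ \cite[Sections 4 and 5]{KW1}.

By definition, $\ell(\gamma)$ is the image under $\delta\beta\alpha$ of the loop in $SF$ that goes up the meridian of $\gamma$ and down the meridian of the constant path. These loops give the standard identification of $\Sigma F$ with $SF$, so $\Lambda=\delta\beta\alpha$.

Since $\Delta$ has codimension $n$, each $E_z$ is $(n-2)$-connected, and $SE_z\to QSE_z$ is $(2n-1)$-connected by (D). Taking sections over a complex of dimension $p+q$ lowers connectivity by at most $p+q$. So $\beta$ is $(2n-p-q-1)$-connected, and it remains to show that $\alpha$ is $(2(n-p-q)-1)$-connected.

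Triangulate $P$ and $Q$, and give $P\times Q$ the cell structure whose closed cells are the products $\sigma\times\tau$ of simplices. For a subcomplex $K\subset P\times Q$, put
\begin{align*}
\cL(K)&=\{(f,g)\in\cM : (f,g)\text{ has no coincidence in }K\},\\
F(K)&=\hofiber_{(f_1,g_1)}(\cL(K)\to\cM),\\
\Gamma(K)&=\Gamma(K,S_\bullet E|_K).
\end{align*}
The set $\cL(K)$ is open because $K$ is compact. The space $F(\emptyset)$ consists of all paths ending at $(f_1,g_1)$, and $F(K)$ is the preimage of $\cL(K)$ under the fibration $F(\emptyset)\to\cM$ that takes a path to its initial point. Formula (\ref{E:alpha}) defines maps $\alpha_K:SF(K)\to\Gamma(K)$, compatible with passing from $K$ to a smaller subcomplex. Since $\alpha_{P\times Q}=\alpha$, it is enough to prove the following.

\begin{thm}\label{T:local}
If $\dim K\leq d<n$, then $\alpha_K:SF(K)\to\Gamma(K)$ is $(2(n-d)-1)$-connected.
\end{thm}

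We need two lemmas, which are proved in Sections~\ref{S:count} and~\ref{S:cell}.

\begin{lem}\label{L:count}
Let $\dim K\leq d$, let $r$ be $1$ or $2$, and let $\cU'\subset\cU$ be open subsets of $\cM$. If every element of $\cU-\cU'$ has at least $r$ coincidences in $K$, then $\cU'\to\cU$ is $(r(n-d)-1)$-connected.
\end{lem}

\begin{lem}\label{L:cell}
If $K$ is a closed cell $\sigma\times\tau$, then $\alpha_K$ is an equivalence.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T:local}]
We use induction on the number of cells of $K$, for all $d$ at once. If $K$ is empty, both spaces are contractible. Otherwise we may take $d=\dim K$. Put $m=n-d\geq1$. Write $K=A\cup B$, where $B$ is a closed $d$-cell and $A$ is the complement of the corresponding open cell. Then $A$ and $A\cap B$ have fewer cells than $K$, and $\dim(A\cap B)\leq d-1$.

The open sets $F(A)$ and $F(B)$ of $F(\emptyset)$ have intersection $F(K)$. Their union
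$$
W=F(A)\cup F(B)\subset F(A\cap B)
$$
is therefore the homotopy pushout of $F(A)\leftarrow F(K)\to F(B)$. We apply Lemma~\ref{L:count} twice, each time pulling back along $F(\emptyset)\to\cM$.
\begin{enumerate}
\item[(i)] A pair outside $\cL(K)$ has a coincidence in $K$. So $F(K)\to F(A)$ and $F(K)\to F(B)$ are $(m-1)$-connected.
\item[(ii)] A pair in $\cL(A\cap B)$ but outside $\cL(A)\cup\cL(B)$ has a coincidence in $A$ and one in $B$. They are distinct, since neither lies in $A\cap B$. So $W\to F(A\cap B)$ is $(2m-1)$-connected.
\end{enumerate}
Now consider the commutative square
$$
\begin{CD}
SF(K) @>>> \holim\bigl(SF(A)\to SW\leftarrow SF(B)\bigr)\\
@V{\alpha_K}VV @VVV\\
\Gamma(K) @>>> \holim\bigl(\Gamma(A)\to\Gamma(A\cap B)\leftarrow\Gamma(B)\bigr).
\end{CD}
$$
The top map is $(2m-1)$-connected, by (i), (A) and (B).

The bottom map is an equivalence, because sections glue and restriction of sections to a subcomplex is a fibration.

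The right map is induced by $\alpha_A$, by $\alpha_B$, and by the composite
$$
SW\longrightarrow SF(A\cap B)\xrightarrow{\ \alpha_{A\cap B}\ }\Gamma(A\cap B).
$$
By induction $\alpha_A$ is $(2m-1)$-connected, and by Lemma~\ref{L:cell} $\alpha_B$ is an equivalence. In the composite, the first map is $2m$-connected by (ii) and (A), and the second is $(2m+1)$-connected by induction. So the right map is $(2m-1)$-connected by (C).

It follows that $\alpha_K$ is $(2m-1)$-connected.
\end{proof}

Remark: Theorem~\ref{T:local} and its proof apply to any finite simplicial complexes $P$ and $Q$. In particular $\beta\alpha$ is $(2(n-p-q)-1)$-connected for compact manifolds with boundary. Theorem~\ref{T:main} thus holds for these too, with the target that duality then provides, namely the Thom spectrum relative to the part over $\partial(P\times Q)$. The absolute Thom spectrum would be wrong there: if $P$ is an interval, $Q$ is a point and $N=\R^n$, it would compare $S^n$ with $QS^{n-1}$.

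\section{Coincidences and connectivity}\label{S:count}

We prove Lemma~\ref{L:count} by the classical device of perturbing with polynomials. Realize $P$ and $Q$ as simplicial complexes in some $\R^a$. Embed $N$ in some $\R^b$, and let $\rho$ be the projection of an open tubular neighborhood onto $N$. It is a smooth retraction and a submersion.

Let $0\leq j<r(n-d)$ and let $\phi:(I^j,\partial I^j)\to(\cU,\cU')$ be a map. We must deform $\phi$, as a map of pairs, into $\cU'$. Regard it as a map $I^j\times(P\amalg Q)\to\R^b$. Since $\cU$ and $\cU'$ are open, compactness provides an $\epsilon>0$ with this property: for every continuous $\psi:I^j\times(P\amalg Q)\to\R^b$ with $\sup|\psi-\phi|<\epsilon$, the formula
$$
\rho\circ\bigl((1-s)\phi+s\psi\bigr),\qquad s\in I,
$$
defines a homotopy of maps $(I^j,\partial I^j)\to(\cU,\cU')$ from $\phi$ to $\rho\psi$. So it suffices to find such a $\psi$ for which no member of the family $\rho\psi$ has $r$ distinct coincidences in $K$.

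Consider the finite-dimensional vector space of pairs $(u,v)$ of polynomial maps $\R^j\times\R^a\to\R^b$ of degree at most $D$. Each pair gives a map $\psi$, equal to $u$ on $I^j\times P$ and to $v$ on $I^j\times Q$. Let $O$ be the open set of pairs with $\sup|\psi-\phi|<\epsilon$. By the Weierstrass approximation theorem we can fix $D\geq1$ so that $O$ is nonempty.

The tuples $(w,(x_1,y_1),\dots,(x_r,y_r))\in I^j\times K^r$ in which the points $(x_i,y_i)$ are distinct form an open subset. Intersecting it with the open cells of $I^j\times K^r$ divides it into finitely many smooth submanifolds $Z$ of Euclidean space, each of dimension at most $j+rd<rn$. For each $Z$ we have the smooth evaluation map
$$
e:O\times Z\to(N\times N)^r,\qquad
e=\bigl(\rho u(w,x_i),\,\rho v(w,y_i)\bigr)_{1\leq i\leq r}.
$$

This map is transverse to $\Delta^r$. Indeed, as $r\leq2$, at any point of $Z$ either the $x_i$ are distinct or the $y_i$ are; by symmetry suppose the former. Adding an affine function of $x$ to $u$ then moves the $r$ values $u(w,x_i)$ in arbitrary, independently chosen directions, and leaves $v$ alone. Since $\rho$ is a submersion, the image of $de$ contains $(TN\oplus0)^r$, which is complementary to the tangent space of $\Delta^r$.

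Hence $e^{-1}(\Delta^r)$ is empty or a manifold of dimension $\dim O+\dim Z-rn<\dim O$, and its projection to $O$ has measure zero. Any $(u,v)\in O$ outside these finitely many projections gives the required $\psi$. \qed

\section{Cells and homotopy fibers}\label{S:cell}

We prove Lemma~\ref{L:cell}. Let $K=\sigma\times\tau$ and choose $z=(x,y)\in K$. Restricting first to $\sigma$ and $\tau$, and then to $x$ and $y$, gives a diagram
$$
\begin{CD}
\cL(K) @>>> \Link(\sigma,\tau;N) @>>> N\times N-\Delta\\
@VVV @VVV @VVV\\
\cM @>>> \Map(\sigma,N)\times\Map(\tau,N) @>>> N\times N.
\end{CD}
$$
The left square is a pullback whose bottom map is a fibration, so it is a homotopy pullback. In the right square both horizontal maps are homotopy equivalences, with inverses given by constant maps. To see this, precompose with contractions of $\sigma$ to $x$ and of $\tau$ to $y$. Precomposition can only shrink images, so disjoint images stay disjoint.

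The induced map between the homotopy fibers of the outer columns is therefore an equivalence. This map is $F(K)\to E_z$, $\gamma\mapsto\gamma_z$, and by (\ref{E:alpha}) its suspension is the composite
$$
SF(K)\xrightarrow{\ \alpha_K\ }\Gamma(K)\longrightarrow SE_z
$$
of $\alpha_K$ with evaluation at $z$. Evaluation at $z$ is an equivalence because $K$ is contractible. Hence so is $\alpha_K$. \qed

\end{document}
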